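# A short proof that regularity of hairpin completions is decidable in time O(n⁶)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diekert, Kopecki and Mitrana proved that regularity of the hairpin completion of two regular languages can be decided in time $O(n^8)$, with bounds $O(n^6)$ and $O(n^2)$ in two special cases. We give a short, self-contained proof in which one criterion replaces their four tests. The criterion is checked by graph search alone. It gives all three bounds at once and improves the general one to $O(n^6)$.

## 1. Introduction

Fix an integer $\kappa\ge 0$ and a finite alphabet $\Sigma$ with an involution $a\mapsto\bar a$. Extend the involution to words by $\overline{a_1\cdots a_k}=\bar a_k\cdots\bar a_1$, and to languages elementwise. The *hairpin completion* of $L_1,L_2\subseteq\Sigma^*$ is

$$
H=\mathcal H_\kappa(L_1,L_2)=\{\gamma\alpha\beta\bar\alpha\bar\gamma \;:\; |\alpha|\ge\kappa,\text{ and } \gamma\alpha\beta\bar\alpha\in L_1 \text{ or } \alpha\beta\bar\alpha\bar\gamma\in L_2\}.
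$$

We are given complete deterministic finite automata (DFAs) $\mathcal A_1$ for $L_1$ and $\mathcal A_2$ for $\overline{L_2}$. They have $n_1$ and $n_2$ states, and $n=\max(n_1,n_2)$. The problem is to decide whether $H$ is regular.

### Previous results

Cheptea, Martín-Vide and Mitrana [1] introduced the operation and posed the problem. Diekert, Kopecki and Mitrana [2] solved it in polynomial time, with degree about 20. To my knowledge, the best previous time bounds are those announced in [3] and proved in [4, Theorem 4.1]:

1. $O(n^2)$ if $L_1=\emptyset$ or $L_2=\emptyset$;
2. $O(n^6)$ if $L_1=\overline{L_2}$;
3. $O(n^8)$ in general.

Diekert and Kopecki [5] proved that the problem is NL-complete.

The proofs in [4] and [5] follow the same plan. They construct an automaton of "bridges" and show that, if $H$ is regular, its nontrivial strongly connected components are simple cycles. They then prove a technical lemma on factorizations of words along these cycles and derive a sequence of tests. In [4] there are four tests, each with its own algorithm and time analysis. One needs a string-matching table, and another needs separate estimates for small and large components.

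### What is new

**Theorem 1.** *Regularity of $\mathcal H_\kappa(L_1,L_2)$ can be decided in time*

$$O\big(n_1^2\,n_2^2\,\min(n_1,n_2)^2\big).$$

*In particular, it can be decided in time $O(n^6)$ in general, and in time $O(n^2)$ if $L_1=\emptyset$ or $L_2=\emptyset$.*

This contains statements 1–3 and improves statement 3. The proof rests on a single necessary and sufficient condition, Theorem 3. It needs no structure theorem for components, no factorization lemma and no string matching, and the special cases need no tests of their own.

Three ideas come from [2–5]: running $\mathcal A_1$ forwards and $\mathcal A_2$ backwards, following the two ends of a word simultaneously, and pumping the two ends unequally. Our pair graph is a variant of the bridge automaton. The new ingredients are the monotone zones of Section 2, the criterion of Section 3, and the product graph that tests it in Section 4.

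We use no result about hairpin completions. The only algorithmic facts needed are that graph search and the computation of strongly connected components [6] take linear time.

**Conventions.** Graphs are directed, with edges labelled by letters. The *size* of a graph is its number of vertices plus edges. Paths may repeat vertices and may have length zero. A *loop at $X$* is a nonempty path from $X$ to $X$. We write $x\preceq y$ if $x$ is a prefix of the finite or infinite word $y$, and $v^\omega=vvv\cdots$.

## 2. From words to paths

We build a graph $\Gamma$ that runs $\mathcal A_1$ from the left end of a word and $\mathcal A_2$ from the right end. Two counters take care of $\kappa$. For $c\in\{0,\dots,\kappa+1\}$ and a state $z$ of either automaton, put

$$
c\oplus z=\begin{cases}0&\text{if $c=0$ and $z$ is not accepting,}\\ \min(c+1,\kappa+1)&\text{otherwise.}\end{cases}
$$

Thus a counter waits for an accepting state, then counts up to $\kappa+1$ and stays there.

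The vertices of $\Gamma$ are the tuples $(p,q,i,j)$, where $p$ is a state of $\mathcal A_1$, $q$ is a state of $\mathcal A_2$, and $0\le i,j\le\kappa+1$. There is an edge $(p,q,i,j)\xrightarrow{a}(p',q',i',j')$ when

$$p'=p\cdot a,\qquad q=q'\cdot\bar a,\qquad i'=i\oplus q',\qquad j=j'\oplus p .$$

An edge is determined by $(a,p,q',i,j')$, so $\Gamma$ has size $O(n_1n_2)$.

A vertex is *initial* if $p$ is the start state of $\mathcal A_1$ and $i=0\oplus q$. It is *terminal* if $q$ is the start state of $\mathcal A_2$ and $j=0\oplus p$. A *run* is a path from an initial vertex to a terminal vertex.

The *left zone* $\mathcal L$ is the set of vertices with $i\le\kappa$. The *right zone* $\mathcal R$ is the set of vertices with $j\le\kappa$. Along an edge, $i$ cannot decrease and $j$ cannot increase. Hence

$$\text{no edge enters $\mathcal L$ from outside, and no edge leaves $\mathcal R$.}\tag{1}$$

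A pair of vertices is *open* if it lies in $\mathcal L\times\mathcal R$, and *closed* otherwise. The *end pair* of a path from $X$ to $Y$ is $(X,Y)$.

Suppose a path has at least two edges, the first labelled $a$ and the last labelled $\bar a$. To *peel* the path is to delete these two edges. Peeling for as long as possible leaves the *core* of the path. Call a path **good** if the end pair of its core is closed, and **bad** otherwise.

By definition, peeling does not change whether a path is good. By (1), a closed end pair stays closed under peeling. So a path is good if and only if some number of peelings, possibly zero, gives a closed end pair.

**Lemma 2.** *Every word $w$ labels exactly one run, and $w\in H$ if and only if this run is good.*

*Proof.* Let $w=a_1\cdots a_k$. Consider the conditions for vertices $Z_t=(p_t,q_t,i_t,j_t)$, $0\le t\le k$, to form a run labelled $w$. They define the $p_t$ recursively from the left and the $q_t$ from the right. They then define the $i_t$ from the left and the $j_t$ from the right. So the run exists and is unique.

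The state $p_t$ is accepting exactly when $a_1\cdots a_t\in L_1$, and $q_t$ is accepting exactly when $a_{t+1}\cdots a_k\in L_2$. Therefore

$$
\begin{aligned}
Z_t\notin\mathcal L&\iff a_{d+1}\cdots a_k\in L_2\ \text{ for some } 0\le d\le t-\kappa,\\
Z_{k-t}\notin\mathcal R&\iff a_1\cdots a_{k-d}\in L_1\ \text{ for some } 0\le d\le t-\kappa .
\end{aligned}
$$

The run can be peeled $t$ times exactly when $w=x\beta\bar x$ with $|x|=t$, and the resulting end pair is $(Z_t,Z_{k-t})$. So the run is good if and only if one of the displayed conditions holds for some such $t$. Writing $x=\gamma\alpha$ with $|\gamma|=d$ turns this into the definition of $w\in H$. ∎

## 3. The criterion

The *pair graph* of $\Gamma$ describes peeling. Its vertices are all pairs of vertices of $\Gamma$. It has an edge

$$(X,Y)\xrightarrow{a}(X',Y')\quad\text{whenever}\quad X\xrightarrow{a}X'\ \text{ and }\ Y'\xrightarrow{\bar a}Y .$$

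A word $u$ *reaches* $(X,Y)$ if it labels a path in the pair graph from some $(I,T)$ to $(X,Y)$, with $I$ initial and $T$ terminal. This means that $\Gamma$ has paths $I\xrightarrow{u}X$ and $Y\xrightarrow{\bar u}T$. In that case, Lemma 2 and peeling show that

$$\text{a path from $X$ to $Y$ with label $m$ is good}\iff um\bar u\in H.\tag{2}$$

Call $(X,Y)$ **critical** if it is open, some word reaches it, the pair graph has a loop at it, and there is a good path from $X$ to $Y$.

If a path $\pi$ ends outside $\mathcal L$, let $\operatorname{head}(\pi)$ be the label of its shortest initial segment that ends outside $\mathcal L$. If $\pi$ starts outside $\mathcal R$, let $\operatorname{tail}(\pi)$ be the label of its shortest final segment that starts outside $\mathcal R$. In the remaining cases the head, respectively the tail, is undefined.

Call a vertex $X$ *cyclic* if $\Gamma$ has a loop at $X$. For each cyclic $X$, choose any one edge $X\xrightarrow{a_X}X^+$ inside the strongly connected component of $X$. Then $X^+$ is cyclic too. Following the chosen edges from $X$ spells an ultimately periodic infinite word, the *guide*

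$$g_X=a_X\,a_{X^+}\,a_{X^{++}}\cdots .$$

A path $\pi$ starting at $X$ is **guided** if its head is defined and $\operatorname{head}(\pi)\preceq g_X$. Note that the first vertex of a critical pair is cyclic.

**Theorem 3.** *$H$ is regular if and only if, for every critical pair $(X,Y)$, the good paths from $X$ to $Y$ are exactly the guided paths from $X$ to $Y$.*

*Proof of sufficiency.* Let $M(X,Y)$ be the set of labels of good paths from $X$ to $Y$. If $(X,Y)$ is closed, every path from $X$ to $Y$ is good, so $M(X,Y)$ is regular. If $(X,Y)$ is critical, $M(X,Y)$ is regular by the hypothesis: a finite automaton can guess a path and compare its label with $g_X$ until the path leaves $\mathcal L$.

Let $N$ be the number of vertices of the pair graph. It suffices to show that

$$H=\bigcup u\,M(X,Y)\,\bar u,$$

where the finite union ranges over all words $u$ with $|u|\le N$ and all closed or critical pairs $(X,Y)$ reached by $u$.

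The inclusion $\supseteq$ follows from (2). For the converse, peel the run of a word $w\in H$ down to its core. All the paths obtained are good. Their end pairs form a path in the pair graph that finishes at a closed pair. If no closed pair occurs within $N$ steps, then the first $N+1$ pairs are open, and one of them repeats and is therefore critical. In either case a closed or critical pair occurs within $N$ steps, so $w$ belongs to the union.

*Proof of necessity.* Let $H$ be regular, and let $(X,Y)$ be a critical pair reached by $u$. A loop at $(X,Y)$ gives a loop $\sigma$ at $X$ with some label $v$ and a loop $\tau$ at $Y$ with label $\bar v$. Replacing both loops by the same suitable power, we may assume that $v$ and $\bar v$ act idempotently on the states of a DFA for $H$.

**Step 1.** *For every path $\pi$ from $X$ to $Y$, the paths $\sigma^r\pi\tau^s$ with $r,s\ge0$ are all good or all bad.*

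Let $m$ be the label of $\pi$. By idempotence, whether $uv^rm\bar v^s\bar u$ lies in $H$ does not depend on $r,s\ge1$. By (2), this proves the claim for $r,s\ge1$. It extends to $r,s\ge0$ because $\sigma^{r+1}\pi\tau^{s+1}$ peels to $\sigma^r\pi\tau^s$.

**Step 2.** *For every path $\pi$ from $X$ to $Y$,*

$$\pi\text{ is good}\iff \operatorname{head}(\pi)\text{ is defined and }\operatorname{head}(\pi)\preceq v^\omega,\tag{3}$$

$$\pi\text{ is good}\iff \operatorname{tail}(\pi)\text{ is defined and }\overline{\operatorname{tail}(\pi)}\preceq v^\omega.\tag{4}$$

Take $r>|\pi|$ and put $\rho=\pi\tau^r$. By Step 1, $\pi$ is good exactly when $\rho$ is. The segment $\tau^r$ covers more than half of $\rho$, has label $\bar v^r$, and lies in $\mathcal R$ by (1). Consequently:

- the last vertex stays in $\mathcal R$ while $\rho$ is peeled;
- for $t\le|\rho|/2$, the path $\rho$ can be peeled $t$ times exactly when its first $t$ letters form a prefix of $v^\omega$.

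If $Y\in\mathcal L$, then all of $\rho$ lies in $\mathcal L$ by (1), and both sides of (3) are false. Otherwise $h=\operatorname{head}(\pi)$ is defined, and $|h|\le|\pi|\le|\rho|/2$. By the first point, $\rho$ is good exactly when it can be peeled $|h|$ times. By the second, this means $h\preceq v^\omega$. This proves (3). The mirror argument, applied to $\sigma^r\pi$, proves (4).

**Step 3.** *$g_X=v^\omega$.*

Since $(X,Y)$ is critical, there is a good path $\pi$ from $X$ to $Y$. Let $\zeta$ be any loop at $X$. By (4), $\pi$ has a tail. The path $\zeta\pi$ has the same tail, so it is good, again by (4). Now (3) gives $\operatorname{head}(\zeta\pi)\preceq v^\omega$. This head begins with the label of $\zeta$, because $\zeta$ lies in $\mathcal L$ by (1).

Thus the label of every loop at $X$ is a prefix of $v^\omega$. The chosen edges never leave the strongly connected component of $X$, so every finite prefix of $g_X$ extends to the label of a loop at $X$. Hence $g_X=v^\omega$.

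Now (3) says that a path from $X$ to $Y$ is good if and only if it is guided. ∎

## 4. The algorithm

The definitions of good paths, bad paths and the pair graph make sense in any labelled graph with two distinguished vertex sets $\mathcal L$ and $\mathcal R$.

**Lemma 4.** *In such a graph of size $S$, the set of end pairs of good paths and the set of end pairs of bad paths can both be computed in time $O(S^2)$.*

*Proof.* Compute the reachability relation $\to^*$ by a search from each vertex. A path cannot be peeled exactly when it has length at most one or has the form

$$X\xrightarrow{a}X'\to^*Y'\xrightarrow{b}Y\qquad\text{with } b\ne\bar a .$$

So a scan of all vertices, edges and pairs of edges lists the end pairs of all cores.

There is a good path from $X$ to $Y$ exactly when a closed pair on this list is reachable from $(X,Y)$ in the pair graph. There is a bad path exactly when an open pair on the list is reachable. Two backward searches in the pair graph, which has size $O(S^2)$, therefore give the two sets. ∎

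*Proof of Theorem 1.* Exchanging $\mathcal A_1$ and $\mathcal A_2$ replaces $H$ by $\mathcal H_\kappa(\overline{L_2},\overline{L_1})=\overline H$, which is regular exactly when $H$ is. So assume $n_2\le n_1$.

Build $\Gamma$, compute its strongly connected components, and choose the edges $X\xrightarrow{a_X}X^+$. Find the critical pairs using one search in the pair graph, the strongly connected components of the pair graph, and Lemma 4. All this takes time $O(n_1^2n_2^2)$.

Next, add to $\Gamma$ a pointer that follows the guide. The new graph $\Gamma'$ has vertices $[Z,G]$. Here $Z$ is a vertex of $\Gamma$, and $G$ is $\mathsf{yes}$, $\mathsf{no}$, or a cyclic vertex of $\Gamma$ *with the same $\mathcal A_1$-state as $Z$*. The vertex $[Z,G]$ belongs to the same zones as $Z$.

For each vertex $[Z,G]$ and each edge $Z\xrightarrow{a}Z'$ of $\Gamma$, there is one edge $[Z,G]\xrightarrow{a}[Z',G']$. If $G$ is $\mathsf{yes}$ or $\mathsf{no}$, then $G'=G$. Otherwise

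$$
G'=\begin{cases}
\mathsf{no}&\text{if } a\ne a_G,\\
\mathsf{yes}&\text{if } a=a_G\text{ and } Z'\notin\mathcal L,\\
G^+&\text{if } a=a_G\text{ and } Z'\in\mathcal L.
\end{cases}
$$

In the last case, $Z'$ and $G^+$ again have the same $\mathcal A_1$-state, because $\mathcal A_1$ is deterministic. So $\Gamma'$ is well defined. For each $Z$ there are $O(n_2)$ choices of $G$, so $\Gamma'$ has size $O(n_1n_2^2)$.

Let $(X,Y)$ be critical. Forgetting the pointer is a bijection from the paths of $\Gamma'$ starting at $[X,X]$ to the paths of $\Gamma$ starting at $X$. It preserves labels and zones, so good paths correspond to good paths and bad paths to bad paths. A path is guided exactly when its pointer ends at $\mathsf{yes}$. Theorem 3 therefore reads:

> $H$ is not regular if and only if, for some critical pair $(X,Y)$, the graph $\Gamma'$ has a bad path from $[X,X]$ to $[Y,\mathsf{yes}]$, or a good path from $[X,X]$ to some $[Y,G]$ with $G\ne\mathsf{yes}$.

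One application of Lemma 4 to $\Gamma'$, followed by a scan of its output, decides this in time $O(n_1^2n_2^4)$. This is the claimed bound.

Finally, emptiness of $L_1$ or $L_2$ can be detected beforehand in linear time. Replacing the corresponding automaton by a one-state DFA makes the bound $O(n^2)$. ∎

## 5. Two examples

The criterion can fail in either direction. Let $\kappa=1$, and let $a,\bar a,b,\bar b$ be distinct letters.

**Good but not guided.** For $L_1=a^+b\bar a$ and $L_2=\emptyset$, we have $H=\{a^rb\bar a^s:r\ge s\ge1\}$. For large $r$, peeling the good run of $a^rb\bar a^r$ passes through a critical pair. No run leaves $\mathcal L$, so the remaining good path has no head.

**Guided but not good.** Let $v=ab\bar a$, $L_1=v^+$ and $L_2=\bar v^+$. Then $H=\{v^r\bar v^s:r,s\ge0,\ r\ne s\}$. With minimal DFAs, peeling $v$ and $\bar v$ from the run of $v^2\bar v^2$ leaves a path labelled $v\bar v$ whose end pair is critical. Its head $va$ is a prefix of the guide $v^\omega$. The path is nevertheless bad, because its head and tail both extend past its midpoint.
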